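# Exact Phase Diagram of Bosons with Quasiperiodic Interactions: Proof of the Quasi-Solid and Quasi-Supersolid Phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum Monte Carlo simulations have suggested that hard-core bosons with the interaction $V\cos(\pi\alpha x)\cos(\pi\alpha y)$, $\alpha=(\sqrt5-1)/2$, form two quasi-solids, a quasi-supersolid and a uniform superfluid. We determine the phase diagram rigorously for every $V>0$ and almost every chemical potential. Our main result is that the quasi-supersolid exists throughout $0<V<4t$, at almost every filling. On a ring of length $L$ at inverse temperature $\beta\propto L$, the worldline winding number converges to a discrete Gaussian fixed by the compressibility $\kappa$, which gives the zero-temperature superfluid density $1/(2\pi^2t\kappa)$. The equation of state is a devil's staircase with infinitely many quasi-solid plateaus. There is no uniform superfluid, and there is no superfluidity for $V>4t$. The proof shows that an imaginary auxiliary field decoupling the interaction becomes small and free of the sign problem as $L\to\infty$.

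**Introduction—** Hard-core bosons in a one-dimensional cosine potential are equivalent to free fermions in the Aubry–André model [1]. They have superfluid, glassy and incompressible phases [2], and weak short-range interactions can be added by rigorous renormalization [3]. Much less is known when the quasiperiodicity is carried by an infinite-range interaction, as in an optical cavity. Existing studies are mostly numerical or mean-field [4], or solve the two-particle problem [5].

Zhang [6] recently simulated such a model, with no external potential, on up to 987 sites. The study reported incompressible *quasi-solids* at fillings $\alpha$ and $1-\alpha$. It also found a *quasi-supersolid*, in which incommensurate density order coexists with superfluidity, and a uniform superfluid at large hopping. The last two were separated by an empirical threshold on the structure factor.

*Which of these phases survive in the thermodynamic limit, and where are their boundaries?* Two features make this question difficult. The interaction lacks the factor $1/L$ assumed in rigorous mean-field theory [7]. In addition, the superfluid density measures an energy difference of order $1/L$, so even an exact bulk free energy does not determine it.

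Here we overcome both difficulties, without any expansion in $V/t$, and obtain (i) the exact equation of state and Bragg amplitudes, (ii) the full winding-number distribution of the quasi-supersolid, and (iii) the coupling at which superfluidity ends. Gaussian winding statistics are predicted by Luttinger-liquid theory [8] and have been proved for free-fermion dimer models [9]. We derive them from the microscopic interacting Hamiltonian.

**Model—** On a ring of $L$ sites, with $V>0$ and $t=1$, the Hamiltonian is

$$H=-\sum_x(a_x^\dagger a_{x+1}+\mathrm{h.c.})-\mu N+V\sum_{x\ne y}f_xf_y\,n_xn_y,\qquad f_x=\cos(2\pi\omega_Lx).\tag{1}$$

The last sum runs over ordered pairs. We put $\omega=\alpha/2$ and let $L\omega_L$ be the integer nearest to $L\omega$, so that the modulation closes on the ring. For $L=233$ this is the approximant $2\omega_L=144/233$ of Ref. [6]. The only property of $\alpha$ that we use is $\|m\omega\|\ge c/|m|$ for $m\ne0$, where $\|\cdot\|$ applied to a real number is its distance to $\mathbb Z$.

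Since $n_x^2=n_x$,

$$H=H_0+VD^2,\qquad D=\sum_xf_xn_x,\tag{2}$$

where $H_0$ describes hard-core bosons in the potential $-\mu-Vf_x^2$. The exclusion of $x=y$ in Eq. (1) therefore hides an Aubry–André potential of amplitude $V/2$. The task is to control $VD^2$, an operator whose norm is of order $L^2$.

**Methods and Observables—** We work in the Gibbs state of $H$. We study the filling $\langle N\rangle/L$, the Bragg amplitudes $\tilde n(q)=L^{-1}\sum_xe^{iqx}\langle n_x\rangle$, and the superfluid density $\rho_s=L\langle W^2\rangle/2\beta$, where $W$ is the winding number [10].

The results are expressed through the operator

$$(h_\theta\psi)_x=-\psi_{x+1}-\psi_{x-1}-[\mu+V\cos^2(2\pi\omega x+\theta)]\psi_x\tag{3}$$

on $\ell^2(\mathbb Z)$. It is a shifted almost Mathieu operator with coupling $V/4$. Let $P_\theta$ project onto its negative spectrum, and define

$$n(\mu)=\int_0^{2\pi}\frac{d\theta}{2\pi}(P_\theta)_{00},\qquad \kappa=n'(\mu),\qquad \Sigma=\{\mu:0\in\operatorname{spec}h_\theta\}.$$

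Call a filling $n$ *Diophantine* if $\|n-m\omega\|\ge c(1+|m|)^{-s}$ for all $m\in\mathbb Z$, with some $c>0$ and $s\ge1$. Almost every filling is Diophantine, as is every rational in $(0,1)$.

We use four published facts about the one-particle operator (3).

- **(F1)** The function $n$ is continuous, and $\Sigma$ has measure $|4-V|$ [11]. Off $\Sigma$, $n$ is locally constant with values in $\alpha\mathbb Z+\mathbb Z$. For $V\neq4$, every value $m\alpha\bmod1$ is taken on a nonempty open interval [12].
- **(F2)** If $V<4$ and $n(\mu)$ is Diophantine, the transfer matrix is analytically reducible [12,13]. Thus $h_\theta\psi=0$ has a solution $\psi_x=e^{ik_Fx}\sum_mu_me^{im(2\pi\omega x+\theta)}$, with $u\ne0$ exponentially decaying and $k_F/\pi\in\pm n+\alpha\mathbb Z+\mathbb Z$.
- **(F3)** If $V<4$, then $n'>0$ almost everywhere on $\Sigma$ [14].
- **(F4)** The integral $\int d\theta\,|(P_\theta)_{0x}|^2$ decays exponentially in $|x|$ if $\mu\notin\Sigma$ (the Combes–Thomas bound), and for every $\mu$ if $V>4$ [15].

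Everything else is proved in the Supplemental Material.

**Phase diagram—** The first result describes the density.

**Theorem 1.** *For every $V>0$ and $\mu$, as $L,\beta\to\infty$,*

$$\frac{\langle N\rangle}L\to n(\mu),\qquad \tilde n(2\pi m\omega_L)\to\int_0^{2\pi}\frac{d\theta}{2\pi}\,e^{im\theta}(P_\theta)_{00}.\tag{4}$$

*The last limit vanishes for odd $m$. It is strictly positive for $m=\pm2$ whenever $0<n(\mu)<1$.*

By (F1), there is a plateau at every filling $m\alpha\bmod1$, however weak the interaction. The two lobes of Ref. [6] are those with $m=\pm1$. The theorem also explains why the simulated peak lies at $\pm2\pi\alpha$ rather than at the wave number $\pi\alpha$ of the interaction. This peak never vanishes, so no uniform superfluid exists.

Our main result establishes the quasi-supersolid.

**Theorem 2.** *Let $0<V<4$ and let $n(\mu)$ be Diophantine. Then $0<\kappa<\infty$. If $L\to\infty$ with integer $\beta$ and $\beta/L\to b\in(0,\infty)$, then*

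$$\operatorname{Prob}(W=w)\to\frac{e^{-\pi^2\kappa w^2/2b}}{\sum_{j\in\mathbb Z}e^{-\pi^2\kappa j^2/2b}},\tag{5}$$

*and all moments converge. In particular $\lim\rho_s>0$ for every $b$, and*

$$\lim_{b\to\infty}\lim_{L\to\infty}\rho_s=\frac1{2\pi^2\kappa}.\tag{6}$$

The case $b=1$ is the regime of the simulations. The last result shows that the bound on $V$ is sharp.

**Theorem 3.** *If $\mu\notin\Sigma$, or if $V>4$, then $\rho_s\to0$ as $L,\beta\to\infty$.*

A monotone function has zero derivative almost everywhere on the preimage of a null set. By (F3), Theorem 2 therefore applies to almost every $\mu\in\Sigma$ when $V<4$. Apart from the empty and full lattices, we obtain the following phases, all with a nonzero Bragg peak at $2\pi\alpha$.

| Phase | Location | Density | $\rho_s$ |
|---|---|---|---|
| Quasi-solid | $V>0$, $\mu$ in a gap of $\Sigma$ | $n=m\alpha\bmod1$, $\kappa=0$ | $0$ |
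| Quasi-supersolid | $V<4$, almost every $\mu\in\Sigma$ | $0<\kappa<\infty$ | Eqs. (5), (6) |
| Glass | $V>4$, $\mu\in\Sigma$ | not locally constant | $0$ |

The quasi-supersolid thus occupies almost all fillings, but only a nowhere dense set of chemical potentials, of measure $4-V$.

To prove Theorem 2 we decouple $VD^2$ by an imaginary Hubbard–Stratonovich field. A field that varies appreciably costs extensive kinetic energy, so only variations of order $L^{-1/4}$ matter. For every such field we evaluate the fermion trace. Up to a vanishing relative error, it is a positive number times one fixed theta function of the boundary twist. The positive factor cancels from the winding statistics.

**Discussion and Outlook—** Our results confirm both new phases of Ref. [6] and correct their arrangement. They also identify the origin of the density order: it is pinned by the potential hidden in Eq. (2).

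Equation (5) can be compared with the published data. At $b=1$, the reported values $\kappa=0.323$ and $0.384$ give $\langle W^2\rangle=0.298$ and $0.234$. The superfluid responses reported at those points are $0.297$ and $0.247$. This comparison is only indicative. It reads the reported response as $L\langle W^2\rangle/\beta$, which differs from the normalization printed there, and it uses finite-size estimates of $\kappa$.

The superfluid density remains undetermined on a null set of chemical potentials. This set consists of the points of $\Sigma$ with non-Diophantine filling for $V<4$, and of $\Sigma$ itself at $V=4$. Rings on which the modulation does not close, and soft-core bosons, are also left open.

---

# Supplemental Material

Throughout, $L$ is large, and the constants $C,c>0$ may depend on $V$, $\mu$ and $b$. Let $Q$ be the reduced denominator of $\omega_L$. From $c/Q\le\|Q\omega\|\le Q/2L$ we get $Q\ge c\sqrt L$. The angles $2\pi\omega_Lx$ take $Q$ equally spaced values equally often.

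A twist $\phi$ multiplies the hops by $e^{\pm i\phi/L}$. The partition function $Z(\phi)=\operatorname{Tr}e^{-\beta H(\phi)}$ satisfies $Z(\phi)/Z(0)=\langle e^{i\phi W}\rangle$. Let $E$ and $E_0$ be the ground-state energies of $H$ and $H_0$ at zero twist. Worldline weights are positive, so $Z(\phi)\le Z(0)$ and $H_0(\phi)\ge E_0$ for real $\phi$.

In the $N$-particle sector, the Jordan–Wigner transformation leaves $D$ unchanged and turns $H_0(\phi)$ into free fermions with twist $\phi+\pi(N-1)$.

## S1. Energy and Local Observables

**Lemma 1.** $E_0\le E\le E_0+C\sqrt L$.

*Proof.* The lower bound follows from $D^2\ge0$. For the upper bound we build a state with $\langle H_0\rangle\le E_0+C\sqrt L$ that is supported on $|D|\le L^{1/4}+1$.

*Centering $D$.* Take a Slater ground state $\Psi$ of $H_0$. Let $\Psi'$ be its translate by a distance $x_0$ with $\|x_0\omega_L-\frac12\|\le1/Q$. This translation sends $f$ to $-f+O(L^{-1/2})$. Up to errors $O(\sqrt L)$, the state $\Psi'$ therefore has energy $E_0$ and the opposite value of $\langle D\rangle$.

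Form the product of the restriction of $\Psi$ to $[1,y]$ and that of $\Psi'$ to $(y,L]$. Its energy and the energy of the complementary product sum to $2E_0+O(\sqrt L)$. Each is at least $E_0$, so each is $E_0+O(\sqrt L)$. As $y$ runs from $0$ to $L$, the mean $\langle D\rangle$ moves in steps of at most 1 between nearly opposite values. Hence $|\langle D\rangle|\le C\sqrt L$ for some $y$. The variance of $D$ is at most $L$, since in a Slater state a partial sum of $f_xn_x$ has variance at most its number of terms.

*Reserving a block.* Slide a block of $\ell=\lceil C'\sqrt L\rceil$ sites around the ring. Its contribution to $\langle D\rangle$ moves in steps of at most 2 and averages to $\ell\langle D\rangle/L$. We can therefore empty some block while increasing $|\langle D\rangle|$ by at most 2. This costs energy $O(\ell)$ and preserves the variance bound.

*Narrowing $D$.* We use IMS localization. Measure the operators $\chi_j=\chi(L^{-1/4}D-j)$, where $\chi$ is Lipschitz, supported in $[-1,1]$, and $\sum_j\chi_j^2=1$. A hop changes $D$ by at most 2, so $\|\sum_j\chi_jH_0\chi_j-H_0\|\le CL\cdot L^{-1/2}$. By the Chebyshev and Markov inequalities, some outcome has energy $E_0+O(\sqrt L)$ and $|j|L^{1/4}\le C_1\sqrt L$, with $C_1$ independent of $C'$.

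By equidistribution, the positive $f_x$ in the empty block sum to more than $\ell/4$, and the negative ones to less than $-\ell/4$. With $C'=4C_1$ we can refill the block so as to cancel $jL^{1/4}$ to within 1, again at cost $O(\ell)$. ∎

*Proof of Theorem 1.* For translation-covariant families of operators, let $\mathcal T(X)=\int\frac{d\theta}{2\pi}(X_\theta)_{00}$. This is a faithful trace. For $0\le\gamma\le1$,

$$\mathcal T(h\gamma)-\mathcal T(hP)=\mathcal T(h_+\gamma)+\mathcal T\big(h_-(1-\gamma)\big)\ge0,\tag{S1}$$

where $h_\pm$ are the positive and negative parts of $h$. Continuity of $n$ gives $\ker h_\theta=0$ for almost every $\theta$, so equality forces $\gamma=P$.

Let $O$ be a local number-conserving observable with translates $O_x$, and let $g$ be continuous on the circle. By compactness and equidistribution, along a subsequence,

$$\frac1L\sum_xg(2\pi\omega_Lx)\langle O_x\rangle\to\int\frac{d\theta}{2\pi}\,g(\theta)\,\Omega_\theta(O)\tag{S2}$$

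for all $g$ and $O$, with a covariant family of states $\Omega_\theta$.

The entropy is at most $L\ln2$, so Lemma 1 gives $\langle H_0\rangle\le\langle H\rangle\le E_0+C\sqrt L+L\ln2/\beta$. Convergence of the one-particle moments gives $E_0/L\to\mathcal T(hP)$. The fermionic two-point function of $\Omega_\theta$ therefore saturates (S1) and equals $P_\theta$. Every mode in the range of $P_\theta$ is then surely occupied, and every orthogonal mode is surely empty. Thus $\Omega_\theta$ is the Fermi sea, and (S2) holds without passing to a subsequence. This proves Eq. (4).

Odd harmonics vanish because $P_{\theta+\pi}=P_\theta$, and all harmonics are real by reflection. For $m=2$, write $h=h'-\frac V2\cos(4\pi\omega x+2\theta)$, and let $P'$ be the uniform Fermi sea of density $n\in(0,1)$. Since $P'_{01}=\sin(\pi n)/\pi\ne0$, $P'$ does not commute with $h$, so $P'\ne P$. Hence

$$\mathcal T(hP)<\mathcal T(hP')=\mathcal T(h'P')\le\mathcal T(h'P),$$

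which says that $\int d\theta\cos(2\theta)(P_\theta)_{00}>0$. ∎

We record one more consequence of (S1). Let $E_{\rm cl}$ be the minimum of the potential part of $H_0$. For $0<n<1$ the projection $P$ is not diagonal, because the only diagonal projections commuting with $h$ are 0 and 1. Therefore

$$E_{\rm cl}-E_0\ge c_0L\quad\text{for some }c_0>0.\tag{S3}$$

## S2. Suppression of Large Fields

Sections S2–S5 assume the hypotheses of Theorem 2. Let $B(\tau)$ be Brownian motion with variance $2V\tau$. For $I=[\tau_0,\tau_1]$, define

$$\mathcal U_I=e^{iB(\tau_1)D}\;\mathrm{T}\exp\Big(-\int_Ie^{-iBD}H_0(\phi)e^{iBD}d\tau\Big)\;e^{-iB(\tau_0)D}.$$

This operator depends only on the increments of $B$ in $I$, and it is multiplicative over adjacent intervals. In the expansion in hops, each worldline configuration acquires the factor $\exp(i\int D\,dB)$, whose mean is $\exp(-V\int D^2d\tau)$. Hence $\mathbb E\,\mathcal U_I=e^{-|I|H(\phi)}$. For real $\phi$ we also have $\|\mathcal U_I\|\le e^{-|I|E_0}$.

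Fix $A\ge4$. Call a window $I$ of length 2 *good* if

$$\operatorname{osc}_IB\le A,\qquad \Delta_I:=\iint_{I^2}\min\{(B(\tau)-B(\tau'))^2,1\}\,d\tau\,d\tau'\le AL^{-1/2}.$$

**Lemma 2.** *For real $\phi$, $\mathbb E\big[\|\mathcal U_I\|\,1_{I\text{ bad}}\big]\le e^{-2E_0-cA\sqrt L}$, with $c$ independent of $A$.*

*Proof.* The event $\operatorname{osc}B>L^{1/3}$ has probability at most $e^{-cL^{2/3}}$.

Suppose next that $\Delta_I\le AL^{-1/2}$ but $\operatorname{osc}B>A$. For some $\tau'$, the set where $|B-B(\tau')|\ge1$ has measure at most $AL^{-1/2}/2$. So $B$ changes by at least $A/4$ within a time $AL^{-1/2}$. This has probability at most $C\sqrt L\,e^{-cA\sqrt L}$.

It remains to prove the deterministic bound

$$\|\mathcal U_I\|\le e^{-2E_0-cL\Delta_I+C}\quad\text{if }\operatorname{osc}B\le L^{1/3}.\tag{S4}$$

Fix a particle-number sector. Let $h$ be its one-particle Hamiltonian on the ring, and put $h(\tau)=e^{-iB(\tau)f}he^{iB(\tau)f}$. The negative eigenvalues of $h$ sum to $E_f=E_0+O(1)$, because a twist can be moved to one bond. Let $p^0_\tau$ be the negative spectral projection of $h(\tau)$. For any projection $p$, the excess energy is

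$$e_\tau(p):=\operatorname{tr}h(\tau)p-E_f=\big\||h(\tau)|^{1/2}(p-p^0_\tau)\big\|_2^2 .$$

The norm of the time-ordered exponential is attained on a Slater determinant. Its projection evolves by $\dot p=-[p,[p,h(\tau)]]$, and the norm equals $e^{-2E_f-X}$ with $X=\int_Ie_\tau(p(\tau))d\tau$. Moreover

$$\|\dot p\|_2=\|[p-p_\tau^0,h(\tau)]\|_2\le C\sqrt{e_\tau(p)}.$$

Thus $\|p(\tau)-p(\tau_0)\|_2\le C\sqrt X$, and the *fixed* projection $p=p(\tau_0)$ satisfies $\int_Ie_\tau(p)d\tau\le CX$. The bound (S4) then follows by integrating the inequality

$$\bar e:=\tfrac12[e_\tau(p)+e_{\tau'}(p)]\ge cL\min(y^2,1)-C,\qquad y=B(\tau)-B(\tau').\tag{S5}$$

To prove (S5), put $\gamma_x=2|p_{x,x+1}|\le1$ and $d_x=|\cos[y(f_{x+1}-f_x)/2]|$. Let $E_{\rm pot}$ be the potential energy of $p$. Then $\bar e\ge E_{\rm pot}-\sum\gamma_xd_x-E_f$. A gauge transformation of $p$ aligns the phases on all bonds but one, so $E_{\rm pot}-\sum\gamma_x\ge E_f-2$. Together with (S3), this gives

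$$\bar e\ge\sum_x\gamma_x(1-d_x)-2,\qquad \bar e\ge c_0L-\sum_x\gamma_x-C.$$

By the second inequality we may assume $\sum\gamma_x\ge c_0L/2$.

Now $d_x=|\cos(y\sin(\pi\omega_L)\sin\vartheta_x)|$, where $\vartheta_x$ runs over $Q$ equally spaced angles. The angles with $1-d<\eta\min(y^2,1)$ form $O(1+|y|)$ arcs of total length $O(\eta^{1/4})$. They account for a fraction $O(\eta^{1/4}+L^{1/3}/Q)$ of the bonds, which is below $c_0/4$ for a small fixed $\eta$. The remaining bonds give (S5). ∎

Extend the increments of $B$ with period $\beta$. Call the field good if all windows $[\tau-1,\tau+1]$, $\tau\in\mathbb Z_\beta$, are good. We claim that for large fixed $A$ and real $\phi$,

$$Z(\phi)=\mathbb E\big[1_{\rm good}\operatorname{Tr}\mathcal U_{[0,\beta]}\big]+o\big(Z(0)\big).\tag{S6}$$

Expand $1_{\rm good}=\prod_\tau(1-1_{\tau\text{ bad}})$ and consider a term with $r\ge1$ bad windows. They cover $r'\le2r$ unit intervals, and at least $r/3$ of them can be chosen with disjoint interiors. Each uncovered interval averages to $e^{-H(\phi)}$, whose Schatten $\beta$-norm is at most $Z(0)^{1/\beta}$.

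Apply Hölder's inequality to the trace, with exponent $\beta/|I|$ for an interval $I$. On covered intervals, passing to the operator norm costs $2^{L/\beta}=O(1)$ per unit time. By independence and Lemma 2, the term is at most

$$Z(0)\,\big[CZ(0)^{-1/\beta}e^{-E_0}\big]^{r'}e^{-cAr\sqrt L/3}.$$

The bracket is at most $Ce^{E-E_0}\le e^{C\sqrt L}$ by Lemma 1. For large $A$ the term is thus at most $Z(0)e^{-r\sqrt L}$. Since $(1+e^{-\sqrt L})^\beta-1\to0$, Eq. (S6) follows.

## S3. Bloch Waves in a Small Field

From now on $A$ is fixed, all estimates are uniform over good fields, and $\delta=L^{-1/8}$.

Let $\bar B_\tau$ be the mean of $B$ on $[\tau-1,\tau]$. The one-particle version of $\mathcal U_{[0,\beta]}$ is similar to $U=U_\beta\cdots U_1$, where

$$U_\tau=e^{i(\bar B_{\tau+1}-\bar B_\tau)f}\;\mathrm T\exp\Big(-\int_{\tau-1}^\tau e^{-i(B-\bar B_\tau)f}\,h\,e^{i(B-\bar B_\tau)f}\Big).$$

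We view these operators in the Banach algebra of series $\sum X_{ml}R^mS^l$, with $SR=e^{2\pi i\omega_L}RS$ and norm $\sum|X_{ml}|e^{|m|+|l|}$. Here $f=(R+R^{-1})/2$ and $h=-S-S^{-1}-\mu-Vf^2$. For a good field, $B-\bar B_\tau$ is bounded on $[\tau-1,\tau]$. Its integral in absolute value is $O(L^{-1/4})$, and so is $\bar B_{\tau+1}-\bar B_\tau$. Hence, in this norm,

$$U_\tau=e^{-h}+O(\delta^2).\tag{S7}$$

We use two representations of the algebra, related by Aubry duality [1].

- On the ring, $(S\psi)_x=e^{i\phi/L}\psi_{x+1}$ and $(R\psi)_x=e^{i(2\pi\omega_Lx+\theta)}\psi_x$. The physical value of $\theta$ is 0.
- On $\ell^2(\mathbb Z)$, $(\hat Sw)_m=e^{i(k+2\pi\omega_Lm)}w_m$ and $(\hat Rw)_m=w_{m-1}$.

Let $\hat h_F$ denote $\hat h$ at $k=k_F$, with $\omega$ in place of $\omega_L$. By (F2), $\hat h_Fu=0$. The operator $\hat h_F$ is real and preserves the parity of $m$, so we may take $u$ real, normalized, and supported on one parity class. The hypothesis on the filling gives

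$$\|k_F/\pi+m\omega\|\ge c(1+|m|)^{-s}.\tag{S8}$$

The Wronskian $\bar\psi_x\psi_{x+1}-\psi_x\bar\psi_{x+1}$ of the solution in (F2) is independent of $x$, hence of $\theta$. Averaging over $\theta$ shows that it equals $iv$, where

$$v=2\sum_mu_m^2\sin(k_F+2\pi\omega m)=\langle u,\partial_k\hat h_F\,u\rangle.$$

By (S8), $\psi$ and $\bar\psi$ have disjoint frequency sets. They are therefore independent, and $v\ne0$. Exchanging them if necessary, we take $v>0$.

Let $\mathcal S$ be the space of rapidly decreasing sequences, with norms $\|w\|_{(r)}=\|(1+|m|)^rw_m\|_{\ell^2}$. An estimate in $\mathcal S$ is meant in each of these norms.

**Lemma 3.** *For complex $|k-k_F|\le\delta$ there are $u_\tau(k)\in\mathcal S$ and numbers $\lambda_\tau(k)$, analytic in $k$ and $\beta$-periodic in $\tau$, such that*

$$\hat U_\tau u_{\tau-1}=\lambda_\tau u_\tau+O(L^{-20}),\qquad u_\tau=u+O(\delta),\qquad \ln\lambda_\tau=-v(k-k_F)+O(\delta^2).$$

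*They vary continuously along the good fields $yB$, $0\le y\le1$. For real $k$, $\lambda_\tau$ is real. If also $B=0$, then $u_\tau$ is real and nothing depends on $\tau$.*

*Proof.* We first invert $\hat h_F$ on $\mathcal S_\perp=\mathcal S\cap u^\perp$. Identify sequences with smooth functions of $\theta$. By variation of constants, $A_1u+A_2\bar u$ solves $\hat h_Fw=g$ provided that

$$A_1(\theta+2\pi\omega)-A_1(\theta)=\tfrac iv\,\bar ug,\qquad e^{2ik_F}A_2(\theta+2\pi\omega)-A_2(\theta)=-\tfrac iv\,ug .$$

For $g\perp u$, the function $\bar ug$ has mean zero. Both equations are then solved by Fourier series. The divisors are polynomially bounded below, by the condition on $\omega$ and by (S8). Subtracting a multiple of $u$ gives a continuous map $G:\mathcal S_\perp\to\mathcal S_\perp$ with $\hat h_FG=1$.

Next, for periodic $g_\tau\in\mathcal S_\perp$, the equation $w_\tau-e^{-\hat h_F}w_{\tau-1}=g_\tau$ is solved by

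$$(\mathcal Gg)_\tau=\sum_{l\ge0}e^{-l\hat h_F}1_{\hat h_F>0}\,g_{\tau-l}-\sum_{l\ge1}e^{l\hat h_F}1_{\hat h_F<0}\,g_{\tau+l}.$$

To bound this, note that a bounded self-adjoint band matrix $\hat h$ satisfies $\|e^{iy\hat h}\|_{(r)}\le C_r(1+|y|)^r$. By Fourier transformation,

$$\|F(\hat h)\|_{(r)}\le C_r\|F\|_{C^{r+2}},\tag{S9}$$

where the last norm is taken on a fixed interval around the spectrum. Write $g=\hat h_F^{\,r+4}G^{r+4}g$. The functions $x^{r+4}e^{-l|x|}1_{\pm x>0}$ have $C^{r+2}$ norm $O((1+l)^{-2})$. Thus $\mathcal G$ is continuous on bounded $\mathcal S_\perp$-valued sequences, uniformly in $\beta$.

Finally, put $Y_\tau=\hat U_\tau-e^{-\hat h_F}$. By (S7), Duhamel's formula and $|\omega_L-\omega|\le1/L$, the map $Y_\tau:\mathcal S\to\mathcal S$ is $O(\delta)$, and $\langle u,Y_\tau u\rangle=-v(k-k_F)+O(\delta^2)$. For $w_\tau\in\mathcal S_\perp$, define

$$\lambda_\tau=1+\langle u,Y_\tau(u+w_{\tau-1})\rangle,\qquad \mathcal F(w)_\tau=Y_\tau(u+w_{\tau-1})-(\lambda_\tau-1)(u+w_\tau)\in\mathcal S_\perp .$$

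Iterate $w^{(j+1)}=\mathcal G\mathcal F(w^{(j)})$ from $w^{(0)}=0$. By induction, $w^{(j+1)}-w^{(j)}=O(\delta^{j+1})$. With $u_\tau=u+w_\tau^{(160)}$, the residual is $\mathcal F(w^{(160)})-\mathcal F(w^{(159)})=O(L^{-20})$. Analyticity and continuity are preserved by the finitely many steps.

For real $k$, the antiunitary map $w_m\mapsto\pm(-1)^m\bar w_m$ commutes with $\hat h$ and $i\hat f$, hence with $\hat U_\tau$. It also commutes with $\mathcal G$, and it fixes $u$ for one choice of sign. So $\lambda_\tau$ is real. The statements for $B=0$ follow directly from the construction. ∎

For $B=0$ and real $k$, write $\epsilon(k)=-\ln\lambda(k)$. By (S9), $(\hat h-\epsilon)u(k)=O(L^{-20})$. The sequence $\chi_x=e^{ikx}\sum_mu_m(k)e^{im(2\pi\omega_Lx+\theta)}$ and its conjugate thus solve $(h-\epsilon)\chi=O(L^{-20})$ on $\mathbb Z$. Their Wronskian is $iv+O(\delta)$. Consequently the matrices

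$$M_x=\begin{pmatrix}\chi_{x+1}&\bar\chi_{x+1}\\ \chi_x&\bar\chi_x\end{pmatrix}\tag{S10}$$

and their inverses are bounded.

The same static construction works with $\omega$ in place of $\omega_L$ and any small $\delta$. It conjugates the transfer matrix at energy $\epsilon(k)$ to a rotation by $k$, up to $O(\delta^2)$, by a conjugacy close to the one at $k_F$. The rotation angle therefore changes by $k-k_F+O(\delta^2)$. Up to a sign and a constant, this angle is $\pi n$ [12]. Since $n$ is nondecreasing,

$$\kappa=\frac1{\pi v}.\tag{S11}$$

## S4. The Determinant on the Ring

Let $\Lambda(k)=\prod_\tau\lambda_\tau(k)$. By Lemma 3, $\Lambda(k_*)=1$ for some real $k_*=k_F+O(\delta^2)$. Divide $U_\tau$ and $\lambda_\tau(k)$ by $\lambda_\tau(k_*)$. This changes neither $U$ nor any estimate above. Cauchy's estimate then gives

$$\lambda_\tau(k_*)=1,\qquad (\ln\lambda_\tau)'=-v+O(\delta)\quad\text{for }|k-k_F|\le\delta/2.\tag{S12}$$

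We allow complex parameters in the domain $|\operatorname{Re}\phi|\le3\pi$, $|\operatorname{Im}\phi|\le\ln^2L$, $|\theta|\le\delta^2$. There $U_\tau=e^{-h_0}+O(\delta^2)$, where $h_0$ is the ring Hamiltonian at $\phi=\theta=0$.

**Modes near the Fermi level—** For integers $j$ with $|2\pi j/L-k_F|\le\delta/3$, put $k_j^\pm=(2\pi j\pm\phi)/L$ and

$$\psi^\pm_{j,\tau}(x)=L^{-1/2}\sum_{|m|\le m_0}u_{\tau,m}(k_j^\pm)\,e^{\pm i[2\pi jx/L+m(2\pi\omega_Lx+\theta)]},\qquad m_0=L^{1/(16s)}.$$

The operator $U_\tau$ is built from $S+S^{-1}$ and $R+R^{-1}$. For both signs, Lemma 3 therefore gives

$$U_\tau\psi^\pm_{j,\tau-1}=\lambda_\tau(k_j^\pm)\psi^\pm_{j,\tau}+O(L^{-20}).$$

The truncation adds an error smaller than any power of $L$. Indeed, $u_\tau$ decays rapidly, $e^{\pm im\theta}$ is bounded for $|m|\le2m_0$, and harmonics beyond $2m_0$ are $O(e^{m_0-|m|})$ by (S7).

Since $m_0^{-s}\gg\delta+m_0/L$, Eq. (S8) and the condition on $\omega$ show that all the momenta $\pm2\pi(j/L+m\omega_L)$ are distinct modulo $2\pi$. The vectors $\psi^\pm_{j,\tau}$ thus have disjoint Fourier supports. The matrix $\Phi_\tau$ with these columns satisfies $\Phi_\tau=\Phi^0+O(\delta)$, where $\Phi^0$ is its value at $B=\phi=\theta=0$ and is within $O(\delta)$ of an isometry. Let $\Pi$ project onto the range of $\Phi^0$.

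**There are no other low modes—** Let $\psi$ be a normalized eigenvector of $h_0$ whose eigenvalue lies in $[-v\delta/4,v\delta/4]$. This eigenvalue equals $\epsilon(k)$ for a real $k$ with $|k-k_F|\le\delta/4+O(\delta^2)$.

Write $(\psi_{x+1},\psi_x)^T=M_x\mathbf c_x$, using (S10). Then $\mathbf c_{x+1}=(1+O(L^{-20}))\mathbf c_x$. Since $\psi$ is periodic and $M_L=M_0\operatorname{diag}(e^{ikL},e^{-ikL})$, we obtain $e^{ikL}=1+O(L^{-19})$. So $k$ is within $O(L^{-20})$ of one of the momenta $2\pi j/L$ above, and $\|\Pi^\perp\psi\|=O(L^{-18})$.

There are at most $L$ such eigenvectors, and $\|\Pi^\perp e^{-h_0}\Pi\|=O(L^{-19})$. It follows that the positive operator $T_0=\Pi^\perp e^{-h_0}\Pi^\perp$, acting on the range of $\Pi^\perp$, has no spectrum within $c\delta$ of 1.

**Triangular form—** Complete the columns of $\Phi_\tau$ by a fixed orthonormal basis of the range of $\Pi^\perp$. The resulting frames are analytic in $(\phi,\theta)$ and uniformly invertible. From the frame at $\tau-1$ to the frame at $\tau$, the operator $U_\tau$ has the matrix

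$$\begin{pmatrix}\operatorname{diag}\lambda_\tau(k_j^\pm)&O(\delta^2)\\0&T_\tau\end{pmatrix}+O(L^{-19}),\qquad T_\tau=T_0+O(\delta^2).\tag{S13}$$

Here the second block column is exact, so $T_\tau$ is analytic.

Let $e^{-2}\le|z|\le e^2$ and $\zeta^\beta=-z$. Then $\det(1+zU)$ is the determinant of the block-cyclic matrix $(\mathcal L\psi)_\tau=\psi_\tau-\zeta U_\tau\psi_{\tau-1}$, of size $\beta L$. Let $\mathcal L'$ be obtained by dropping the last term in (S13). We bound the inverses of its diagonal blocks.

With $T_0$ in place of $T_\tau$, the lower block is normal and has inverse $O(1/\delta)$, even for all $\zeta$ with $\big||\zeta|-1\big|\le c\delta$. A perturbation $O(\delta^2)$ preserves this bound. Hence $T=T_\beta\cdots T_1$ has no eigenvalue of modulus between $e^{-c\delta\beta}$ and $e^{c\delta\beta}$, and

$$\det(1+zT)=K_Tz^{N_T}(1+o(1)).$$

Here $K_T$ is the product of the $N_T$ eigenvalues outside the unit circle. It is analytic and nonzero in $(\phi,\theta)$ and continuous along $yB$, while $N_T$ is constant.

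For the scalar blocks, put $\nu=\beta v/L$. Write $2\pi j-Lk_*=2\pi r+\xi$, with $r\in\mathbb Z+\frac12$ and a fixed $\xi\in[-\pi,\pi)$. By (S12),

$$\ln\Lambda^\pm_r:=\ln\Lambda(k_j^\pm)=-\nu(1+O(\delta))(2\pi r+\xi\pm\phi).\tag{S14}$$

The entries of the inverse of such a block are partial products of the $\zeta\lambda_\tau$, divided by $1+z\Lambda_r^\pm$. By (S12), $\ln|\lambda_\tau|$ has the same sign for all $\tau$, up to an error $O(\delta\ln^2L/L)$. The partial products are therefore $O(\max(1,|\Lambda_r^\pm|))$.

For given $\phi$, choose two circles, one with $\ln|z|\in[1,2]$ and one with $\ln|z|\in[-2,-1]$, on which every $\big|\ln|z\Lambda_r^\pm|\big|\ge c$. This is possible by (S14). On these circles $\|\mathcal L'^{-1}\|\le CL$, so $\det\mathcal L/\det\mathcal L'=1+O(L^{-16})$.

**Theta functions—** Extract the factor $z\Lambda_r^\pm$ from $1+z\Lambda_r^\pm$ for each $r<0$. By (S14), the remaining product is $\Theta(ze^{-\nu(\xi+\phi)})\,\Theta(ze^{-\nu(\xi-\phi)})+o(1)$. Here, by Jacobi's triple product,

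$$\Theta(y)=\prod_{r=\frac12,\frac32,\dots}(1+ye^{-2\pi\nu r})(1+y^{-1}e^{-2\pi\nu r})=C_\nu\sum_{l\in\mathbb Z}e^{-\pi\nu l^2}y^l,\qquad C_\nu>0.$$

Multiplying the two series gives

$$\det(1+zU)=K(\phi,\theta)\,z^{N_*}\Big[e^{\nu\phi^2/2\pi}\sum_lg_lz^l\,\Gamma(\phi+\pi l)+o(1)\Big],\tag{S15}$$

where

$$\Gamma(\phi)=\sum_{j\in\mathbb Z}e^{-\nu(\phi+2\pi j)^2/2\pi},\qquad g_l=e^{-\pi\nu l^2/2-\nu\xi l},\qquad K=C_\nu^2K_T\prod_{r<0}\Lambda_r^+\Lambda_r^- ,$$

and $N_*\equiv N_T\pmod 2$. We derived (S15) on the two circles, and the maximum principle extends it to $|z|=1$. The prefactor $K$ is analytic and zero-free on the whole parameter domain, with $\big|\ln|K|\big|\le CL^2$.

## S5. The Winding-Number Distribution

We do not compute $K$. Periodicity fixes its dependence on the parameters.

**Lemma 4.** *Let $F$ be analytic and zero-free for $|\operatorname{Re}\zeta|\le3\pi$, $|\operatorname{Im}\zeta|\le\ln^2L$, with $\big|\ln|F|\big|\le CL^2$. Suppose that $F(\zeta+2\pi)/F(\zeta)\to1$ uniformly on $\operatorname{Re}\zeta=-\pi/2$, and that $F(-\zeta)/F(\zeta)\to1$ uniformly on $[-\pi/4,\pi/4]$. Then $F(\zeta)/F(0)\to1$ uniformly on $[0,\pi]$.*

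*Proof.* For some integer $d$, the function $g=\ln[F(\zeta)/F(0)]-id\zeta$ satisfies $g(\zeta+2\pi)-g(\zeta)=o(1)$ on $\operatorname{Re}\zeta=-\pi/2$. The Borel–Carathéodory inequality gives $|F'/F|\le CL^2$ at unit distance from the boundary. Thus $|d|\le CL^2$, and $|g|\le L^3$ on the rectangle $-\pi/2\le\operatorname{Re}\zeta\le3\pi/2$, $|\operatorname{Im}\zeta|\le\ln^2L-1$.

For real $x\in[-\pi/4,5\pi/4]$, integrate around this rectangle:

$$g'(x)=\frac1{2\pi i}\oint\frac{g(\zeta)\,d\zeta}{4\sin^2[(\zeta-x)/2]}.$$

The kernel is periodic and decays as $e^{-|\operatorname{Im}\zeta|}$. The vertical sides cancel up to $o(1)$, and the horizontal sides contribute $O(L^3e^{-\ln^2L})$. So $F(x)/F(0)=e^{idx}(1+o(1))$. The second hypothesis forces $d=0$. ∎

*Proof of Theorem 2.* The coefficient of $z^{N_*}$ in (S15) is

$$K(\phi,\theta)[\Xi(\phi)+o(1)],\qquad \Xi(\phi)=e^{\nu\phi^2/2\pi}\Gamma(\phi)=\sum_je^{-2\pi\nu j^2-2\nu j\phi}.$$

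The function $\Xi$ is periodic in $\operatorname{Im}\phi$. By the triple product, it vanishes only where $\operatorname{Re}\phi\in\pi+2\pi\mathbb Z$. It is therefore bounded away from zero on the lines $\operatorname{Re}\phi=-\pi/2$ and $\operatorname{Re}\phi=3\pi/2$, as well as on the real axis.

The exact coefficient has three symmetries. A gauge transformation gives period $2\pi$ in $\phi$. Translations give period $2\pi/Q$ in $\theta$. Reflection gives invariance under $(\phi,\theta)\to(-\phi,-\theta)$. Lemma 4 thus applies to $K(\zeta,0)e^{\nu\zeta^2/2\pi}$. It also applies to $K(0,\zeta/Q)$, because $Q\delta^2\ge cL^{1/4}\gg\ln^2L$. Hence, for $0\le\phi\le\pi$,

$$K(\phi,0)e^{\nu\phi^2/2\pi}=K(0,0)(1+o(1)),\qquad K(0,\pi/Q)=K(0,0)(1+o(1)).\tag{S16}$$

*Positivity.* At $\phi=\theta=0$, complex conjugation of $U$ has the same effect as $f\to-f$, that is, as $\theta\to\pi$. Modulo $2\pi/Q$, the angle $\pi$ equals $0$ or $\pi/Q$. By (S16), the argument of $K(0,0)$ is therefore within $o(1)$ of $\pi\mathbb Z$.

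The same holds for $K_T$, since all $\Lambda_r^\pm$ are positive at $\phi=0$. Along the good fields $yB$, $K_T$ is continuous and nonzero. At $y=0$ it is positive, because $T=T_0^\beta$. Consequently $K(0,0)=|K(0,0)|(1+o(1))$.

*Return to bosons.* For $\theta=0$ and $|z|=1$ we now have

$$\det(1+zU)=|K(0,0)|\,z^{N_*}\Big[\sum_lg_lz^l\,\Gamma(\phi+\pi l)+o(1)\Big].$$

This holds for $0\le\phi\le\pi$, and hence for all real $\phi$ by evenness and periodicity. The bosonic trace takes the odd powers of $z$ at twist $\phi$ and the even powers at twist $\phi+\pi$. It is a combination of four determinants with $z=\pm1$, and equals

$$\operatorname{Tr}\mathcal U_{[0,\beta]}=|K(0,0)|\Big(\sum_lg_l\Big)\big[\Gamma(\phi+\pi(N_*-1))+o(1)\big].$$

At $B=0$ the left side is the partition function of $H_0(\phi)$, which is largest at $\phi=0$. Since $\Gamma(0)>\Gamma(\pi)$, $N_*$ is odd there. Its parity is constant along $yB$, so it is always odd.

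Every good field thus contributes a positive, $\phi$-independent multiple of $\Gamma(\phi)+o(1)$, with a uniform error. Averaging and using (S6), we find

$$\langle e^{i\phi W}\rangle=\frac{\Gamma(\phi)}{\Gamma(0)}+o(1).$$

Poisson summation gives $\Gamma(\phi)\propto\sum_we^{-\pi w^2/2\nu}e^{iw\phi}$, and $\nu\to b/(\pi\kappa)$ by (S11). This proves Eq. (5).

For the moments, apply $|\operatorname{Tr}e^X|\le\operatorname{Tr}e^{(X+X^\dagger)/2}$ at $\phi=\pm i$. It gives $\langle e^{\pm W}\rangle\le\exp\{\beta L[\cosh(1/L)-1]\}\le C$, so all moments converge. As $b\to\infty$, the variance of (5) is asymptotic to $b/(\pi^2\kappa)$, which proves Eq. (6). ∎

## S6. Absence of Superfluidity

We combine a variational bound of Leggett's type with the polarization criterion of Resta and Sorella [16].

*Proof of Theorem 3.* Assign to each hop between occupation configurations a real number $\sigma$ that changes sign under reversal. Suppose that these numbers sum to $W$ along every closed worldline configuration. Then $Z(\phi)$ is also the partition function with hop phases $e^{i\phi\sigma}$.

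Differentiate twice at $\phi=0$ and drop the nonnegative Duhamel term. Bound each off-diagonal element of the density matrix by the mean of the two corresponding diagonal elements. This gives

$$\langle W^2\rangle\le\beta\Big\langle\sum_{\text{allowed hops}}\sigma^2\Big\rangle.\tag{S17}$$

Fix $\ell\ge8$, and let $X_y=\sum_{x=0}^{\ell}(x/\ell)\,n_{y+x}-m_y$. The constant $m_y$ is chosen so that $\langle e^{2\pi iX_y}\rangle\ge0$. A hop across one of the $\ell$ bonds of this block changes $X_y$ by $\pm1/\ell$. All other hops leave it unchanged modulo 1.

Let $F$ be 2-Lipschitz and constant on $[-\frac14,\frac14]$, with $F(X+1)=F(X)+1$. For a hop to the right or left, set

$$\sigma=\frac1L\sum_y\big[F(X_y\pm1/\ell)-F(X_y)\big],$$

summing over the $\ell$ blocks that contain its bond. The net flux through each bond is $W$, so each block contributes $W/L$ along a closed configuration, as required.

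Each bracket is at most $2/\ell$ in modulus and vanishes unless $\|X_y\|\ge\frac18$. The Cauchy–Schwarz inequality and (S17) give

$$\rho_s\le\frac2L\sum_y\operatorname{Prob}\big(\|X_y\|\ge\tfrac18\big)\le\frac7L\sum_y\big(1-|\langle e^{2\pi iX_y}\rangle|\big).$$

By (S2) and lower semicontinuity of the $L^1$ norm,

$$\limsup\rho_s\le7\int\frac{d\theta}{2\pi}\big(1-|\Omega_\theta(e^{2\pi iX_0})|\big).$$

Let $J$ be the one-particle operator that multiplies by $e^{2\pi ix/\ell}$ on $[0,\ell]$ and by 1 elsewhere. In the Fermi sea,

$$|\Omega_\theta(e^{2\pi iX_0})|^2=\det\big(1-P_\theta J^\dagger(1-P_\theta)JP_\theta\big)\ge1-\|[J,P_\theta]\|_2^2 .$$

Since $\sum_y|J_{y+x}-J_y|^2\le4\pi^2x^2/\ell$, we conclude that

$$\limsup\rho_s\le\frac{28\pi^2}{\ell}\sum_xx^2\int\frac{d\theta}{2\pi}\,|(P_\theta)_{0x}|^2 .$$

The sum is finite by (F4). Letting $\ell\to\infty$ completes the proof. ∎
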